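\documentclass[leqno,12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\MM{\mathbb{M}}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\bV{\mathbf{Var}}
\def\dint{\textup{d}}
\def\vol{\textup{vol}}
\def\lan{\langle}
\def\ran{\rangle}

\begin{document}

\title{\bfseries Intrinsic volumes of Gaussian polytopes:\\ the limit law in growing dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The convex hull of $n$ standard Gaussian points in $\RR^d$ is studied as $d\to\infty$. The logarithm of its $\ell$th intrinsic volume is shown to be asymptotically normal with an explicit variance parameter, uniformly over all $n\geq d+1$ and $1\leq\ell\leq d$. The intrinsic volume itself is asymptotically normal precisely when $\ell^2/(dn)\to0$. As an application, the limiting variances of the fixed-dimensional theory are evaluated for large $d$.
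\end{abstract}

\section{Introduction and results}

Let $X_1,\ldots,X_n$, $n\geq d+1$, be independent standard Gaussian vectors in $\RR^d$. Their convex hull $K_n:=[X_1,\ldots,X_n]$ is called a \textit{Gaussian polytope}. Its basic metric parameters are the intrinsic volumes
$$
V_\ell(K_n)=\binom d\ell\frac{\kappa_d}{\kappa_\ell\kappa_{d-\ell}}\int\vol_\ell(K_n|E)\,\dint E\,,\qquad \ell\in\{1,\ldots,d\}\,.
$$
Here $K_n|E$ is the orthogonal projection onto an $\ell$-dimensional subspace $E$, the integral refers to the Haar probability measure, and $\kappa_j$ is the volume of the unit ball in $\RR^j$. Up to constants, the cases $\ell=d,d-1,1$ are the volume, the surface area and the mean width.

\medskip

For fixed $d\geq2$ and $n\to\infty$ these random variables are well understood. One has
\begin{equation}\label{eq:fixed}
\bE[V_\ell(K_n)]\sim\binom d\ell\frac{\kappa_d}{\kappa_{d-\ell}}(2\log n)^{\frac\ell2}\,,\qquad
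\bV[V_\ell(K_n)]\sim c_{d,\ell}\,(\log n)^{\ell-\frac{d+3}2}\,.
\end{equation}
The first relation is due to Affentranger \cite{Aff}. After upper bounds by Hug and Reitzner \cite{HR}, the limit $c_{d,\ell}$ was shown to exist by Calka and Yukich \cite{CY} and to be positive by B\'ar\'any and Th\"ale \cite{BT}. B\'ar\'any and Vu \cite{BV} proved the central limit theorem for the volume, and positivity of $c_{d,\ell}$ was the last ingredient needed for the other intrinsic volumes. See \cite{GT} for finer limit theorems and \cite{PP} for variance bounds under other rotationally invariant distributions.

In convex geometric analysis and in information theory, however, Gaussian polytopes appear with large $d$, and there much less is available. Expectations are treated in \cite{BLR,KZ} and concentration inequalities in \cite{PPV}. To our knowledge, the limit laws in the literature for growing $d$ concern the volume of Gaussian simplices, which is a product of independent variables, see \cite{Good,GKT,Rub}. The fixed-dimensional proofs cut the boundary of $K_n$ into many weakly dependent pieces. This is not possible when, say, $n$ is polynomial in $d$, since then any two of the points typically span an edge.

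\medskip

In this paper we determine the limit law for $d\to\infty$ without any restriction on $n$ or $\ell$. Define $\tau\in(0,1)$ and $\beta>0$ by
$$
\tau:=\frac{\ell^2}{dn}\,,\qquad \beta e^\beta=\frac{n^2}{2\pi\ell^2}\,.
$$
Let $\vartheta$ be the first coordinate of a uniform point on $\mathbb S^{d-1}$, and put
$$
\Omega(t):=\bE(\vartheta-|t|)_+\,,\qquad \gamma(t):=\frac{\Gamma\big(\ell+\frac1{1+t}\big)}{\ell^{1/(1+t)}\,\Gamma(\ell)}\,.
$$
The variance parameter is
\begin{equation}\label{eq:sigma}
\sigma^2:=d\,\Psi(\beta)\log\frac1{1-\tau}\,,\qquad
\Psi(\beta):=\int_{-1/2}^1\Omega(t)\,\gamma(t)^2\,e^{\beta t/(1+t)}\frac{\dint t}{\sqrt{1-t^2}}\,.
\end{equation}

\begin{theorem}\label{thm:main}
Let $d\to\infty$, and let $n=n(d)\geq d+1$ and $\ell=\ell(d)\in\{1,\ldots,d\}$ be arbitrary.
\begin{itemize}
\item[(a)] In distribution,
$$
\frac1\sigma\Big(\log\frac{V_\ell(K_n)}{\bE[V_\ell(K_n)]}+\frac{\sigma^2}2\Big)\longrightarrow\mathcal N(0,1)\,.
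$$
\item[(b)] If $\tau\to0$, then $\bV[V_\ell(K_n)]\sim\sigma^2\,\bE[V_\ell(K_n)]^2$ and, in distribution,
$$
\frac{V_\ell(K_n)-\bE[V_\ell(K_n)]}{\sqrt{\bV[V_\ell(K_n)]}}\longrightarrow\mathcal N(0,1)\,.
$$
If $\tau\not\to0$, then no affine normalization of $V_\ell(K_n)$ converges to $\mathcal N(0,1)$.
\end{itemize}
\end{theorem}

As the sequences are arbitrary, the Kolmogorov distance in (a) tends to zero uniformly in $n$ and $\ell$. We do not obtain a rate of convergence.

\begin{remark}
\begin{itemize}
\item[(i)] If $\log n=o(\sqrt d)$, then $\sigma^2\sim\frac12\log\frac1{1-\tau}$, see \eqref{eq:Psi}. This changes at $\log n\sim x\sqrt d$, where dominated convergence in \eqref{eq:sigma} gives $\sigma^2\sim\tau(e^{2x^2}-1)/(4x^2)$. For extremely large $n$ the integral produces the power $(\log n)^{-(d+3)/2}$ of \eqref{eq:fixed}.
\item[(ii)] The volume and the surface area are asymptotically normal if and only if $n/d\to\infty$. The mean width always is.
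\end{itemize}
\end{remark}

The uniformity in $n$ has two consequences. First, we can evaluate the constants whose positivity was proved in \cite{BT}.

\begin{corollary}\label{cor:const}
As $d\to\infty$, uniformly in $\ell\in\{1,\ldots,d\}$,
$$
c_{d,\ell}\sim\frac{2^{d+\ell}\,\Gamma(1+\frac d2)}{\sqrt2\,\pi\,d^{3/2}}
\bigg(\binom d\ell\frac{\kappa_d}{\kappa_{d-\ell}}\frac{\Gamma(\ell+\frac12)}{\Gamma(\ell)}\bigg)^2\,.
$$
\end{corollary}

Second, on the logarithmic scale the theorem of B\'ar\'any and Vu holds in all dimensions simultaneously.

\begin{corollary}\label{cor:vol}
As $n\to\infty$, the Kolmogorov distance from the law of $\log\vol_d(K_n)$ to the family of normal laws tends to zero, uniformly in $d\in\{2,\ldots,n-1\}$.
\end{corollary}

The proof is based on the joint law of the normal vectors and heights of two faces of $K_n$. We compute it by the Kac--Rice formula, in the spirit of second moment calculations for spherical spin glasses \cite{Sub}. For polynomial $n$ it is controlled by the fact that the skeleta of a normal fan obey a Gaussian monotonicity formula of the kind known for minimal surfaces, cf.\ \cite{Hui}. If $\tau\to0$, we deduce that a variant of the Efron--Stein inequality \cite{ES}, the tool of \cite{HR}, is asymptotically an equality. This makes $V_\ell(K_n)$ essentially a sum of independent variables. Otherwise we compare $K_n$ with a random ellipsoid, starting from a factorization that also underlies \cite{BaVi,PPZ}.

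Section \ref{sec:prep} develops these tools. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:proof}.

\section{Preparations}\label{sec:prep}

\subsection{Notation}

In this section $1\leq\ell\leq d\leq n$ and $p:=n-\ell\geq1$. All asymptotic statements refer to sequences with $d\to\infty$, and inequalities are claimed for large $d$ only. The positive constants $c,C$ may change from line to line and do not depend on $d,n,\ell$. We put
$$U:=V_\ell(K_n)/\bE[V_\ell(K_n)]\,,$$
and write $x_\pm:=\max(\pm x,0)$ and $(m)_j:=m(m-1)\cdots(m-j+1)$.

By $N$ we denote a standard normal variable, with density $\varphi$ and distribution function $\Phi$. Further, $\bar\Phi:=1-\Phi$ and $\eta:=\varphi/\Phi$. The density and distribution function of a standard normal pair with correlation $t$ are $\varphi_t$ and $\Phi_t$. For a chi variable $\chi_j$ with $j$ degrees of freedom and fixed $\alpha$ with $j+\alpha>0$,
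\begin{equation}\label{eq:chi}
\log\bE[\chi_j^\alpha]=\alpha\,\bE[\log\chi_j]+\frac{\alpha^2}{4j}+O(j^{-2})\,.
\end{equation}
Moreover, $\log\chi_j$ has variance $\frac1{2j}+O(j^{-2})$ and fourth central moment $O(j^{-2})$.

The density of $\vartheta$ is $\omega(t)=\omega(0)(1-t^2)^{(d-3)/2}$, where $\omega(0)\sim\sqrt{d/(2\pi)}$. Hence $\int_{-1}^1\Omega=\frac1{2d}$ and
\begin{equation}\label{eq:Omega}
\Omega(t)\leq\frac C{\sqrt d}(1-t^2)^{\frac{d-1}2}\,,\qquad
C^{-d}\leq\frac{\Omega(t)}{(1-|t|)^{(d+1)/2}}\leq C^d\,.
\end{equation}
On $[-\frac12,1]$ we have $c\leq\gamma(t)\leq 2$ and $\gamma(t)=1+O(|t|)$, uniformly in $\ell$. It follows that
\begin{equation}\label{eq:Psi}
d\,\Psi(\beta)=\frac12+O\Big(\frac{1+\beta}{\sqrt d}\Big)\qquad\text{for }0<\beta\leq\sqrt d\,.
\end{equation}
For area measures $S_j(K,\,\cdot\,)$ and the formulas of Cauchy and Kubota we refer to \cite[Chapters 4 and 5]{Sch}.

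\subsection{Normal fans and random projections}

Let $P\subset\RR^m$ be a polytope and $0\leq j<\dim P$. For a $j$-face $F$, restrict the standard Gaussian measure on the linear hull of the normal cone of $F$ to that cone, and multiply it by $\vol_j(F)$. Let $\nu$ be the sum of these measures. For $v$ in the normal cone of $F$ let $\Pi_v$ be the orthogonal projection onto the linear subspace parallel to $F$.

\begin{lemma}\label{lem:mono}
For $x\in\RR^m$ and $s\in\RR$,
$$
\frac{\dint}{\dint s}\int e^{s\lan x,v\ran-s^2\|x\|^2/2}\,\nu(\dint v)
=-s\int\|\Pi_vx\|^2e^{s\lan x,v\ran-s^2\|x\|^2/2}\,\nu(\dint v)\,.
$$
\end{lemma}
\begin{proof}
On each cone apply the divergence theorem to the field $(x-\Pi_vx)e^{s\lan x,v\ran-\|v\|^2/2}$. The boundary pieces are the normal cones of the $(j+1)$-faces $F'$. The inner conormals along such a piece are the outer unit normals $n_F$ of the facets $F$ of $F'$. Since $\sum_F\vol_j(F)n_F=0$, the boundary terms cancel. Thus $\int(s\|x-\Pi_vx\|^2-\lan x,v\ran)e^{s\lan x,v\ran}\nu(\dint v)=0$, which is the claim.
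\end{proof}

Let $S$ be a regular simplex of edge length $\sqrt2$ in $\RR^{n-1}$. For an $\ell$-dimensional subspace $E$ let $Y(E)$ be $\vol_\ell(S|E)$ divided by its mean over $E$.

\begin{lemma}\label{lem:Y}
If $E$ is uniformly distributed, and $\alpha=-\frac12$ or $\alpha\geq1$, then $\bE[Y(E)^\alpha]\leq p^{C_\alpha}$.
\end{lemma}
\begin{proof}
Take a uniform flag $\RR^{n-1}=E_{n-1}\supset\ldots\supset E_\ell=E$. By Cauchy's formula, $Y(E)=\prod_{m=\ell+1}^{n-1}Y_m$ with
$$
Y_m=\frac1{\bE|\lan u_0,e\ran|}\int|\lan u,e\ran|\,\bar S(\dint u)\,.
$$
Here $e$ is the uniformly distributed unit normal of $E_{m-1}$ in $E_m$, $u_0\in E_m$ is any unit vector, and $\bar S$ is the area measure $S_\ell(S|E_m,\,\cdot\,)$ in $E_m$, normalized to have mass one.

Condition on $E_m$. Differentiating Lemma \ref{lem:mono} at $s=0$ and passing to polar coordinates gives $\int\lan x,u\ran^2\bar S(\dint u)\leq\|x\|^2/(m-\ell)$. So $Y_m$ has mean one and is a $C\sqrt{m/(m-\ell)}$-Lipschitz function of $e$. By concentration on the sphere, $\|Y_m-1\|_{L^q}\leq C_q(m-\ell)^{-1/2}$. By Jensen's inequality, $\bE[Y_m^{-3/4}]\leq C$. Now
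$$y^\alpha\leq1+\alpha(y-1)+C_\alpha(y-1)^2(1+y^\alpha)\,,\qquad y>0\,,$$
and H\"older's inequality give $\bE[Y_m^\alpha\,|\,E_m]\leq1+C_\alpha/(m-\ell)$. Multiplying these bounds proves the lemma.
\end{proof}

The polytope $K_n$ is a translate of $G_0S$, where $G_0$ is a standard Gaussian $d\times(n-1)$ matrix. Let $Q$ consist of the first $\ell$ rows of an independent Haar matrix in $SO(d)$, and let $B_*$ be $\det(QG_0G_0^\top Q^\top)^{1/2}$ divided by its mean. Kubota's formula gives
\begin{equation}\label{eq:factor}
U=\bE_Q\big[B_*\,Y(\text{row space of }QG_0)\big]\,.
\end{equation}
As $QG_0$ is standard Gaussian, its row space is uniform and independent of $B_*$, and
\begin{equation}\label{eq:Bartlett}
B_*\text{ is distributed as }\prod_{j=p}^{n-1}\frac{\chi_j}{\bE[\chi_j]}\text{ with independent factors.}
\end{equation}
By Jensen's inequality, \eqref{eq:chi} and Lemma \ref{lem:Y},
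\begin{equation}\label{eq:moments}
\bE[U^\alpha]\leq n^{C_\alpha}\,,\qquad\alpha\geq1\,.
\end{equation}

\subsection{A random measure on the faces}

For an $\ell$-element set $I\subset\{1,\ldots,n\}$ let $T_I$ be the space of vectors in $\RR^n$ that are supported on $I$ and have coordinate sum zero. Let $\Pi_I$ be the orthogonal projection onto $T_I$. Put $h(g):=\max_ig_i$ and
$$\Sigma_I:=\{g\in\RR^n:g_i=h(g)\text{ for all }i\in I\}\subset T_I^\perp\,.$$
Restrict the standard Gaussian measure of $T_I^\perp$ to $\Sigma_I$ and sum over $I$. Denote the total mass by $\Theta$, and the corresponding probability measure by $\mu$. Lemma \ref{lem:mono} applies to $\mu$, because the $\Sigma_I$ are the normal cones of the $(\ell-1)$-faces of $[e_1,\ldots,e_n]$.

Under $\mu$ the set $I$ is uniform, and $h(g)$ is distributed as a variable $H$ with density
$$
Z_0^{-1}\varphi(h)^\ell\Phi(h)^p\,,\qquad Z_0:=\int\varphi^\ell\Phi^p\,.
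$$
Given $I$ and $h$, the other coordinates are independent standard normals conditioned to be at most $h$. Also, $\Theta=\binom n\ell\sqrt\ell\,(2\pi)^{(\ell-1)/2}Z_0$. The logarithm of the density of $H$ has second derivative at most $-\ell$. Its mode $b>0$ therefore satisfies
\begin{equation}\label{eq:b}
\ell b=p\,\eta(b)\,,\qquad\bP(|H-b|>t)\leq2e^{-\ell t^2/2}\,.
\end{equation}

Let $G$ be the matrix with columns $X_1,\ldots,X_n$. Let $\Delta_I$ be the Jacobian of $G$ restricted to $T_I$; it is distributed as $\Delta:=\prod_{j=d-\ell+2}^d\chi_j$. Let $\nu_I$ be the uniform distribution on the unit sphere of $(GT_I)^\perp$. Define
$$
M(\dint u):=\frac1{\Theta\,\bE[\Delta]}\sum_I\Delta_I\,{\bf 1}_{\{G^\top u\in\Sigma_I\}}\,\nu_I(\dint u)\,.
$$
Almost surely this is a deterministic multiple of $S_{\ell-1}(K_n,\,\cdot\,)$. We write $g=G^\top u$ and $h=h(g)$, so that $h$ is the support function of $K_n$ at $u$. Given $G|_{T_I}$ and $u\perp GT_I$, the vector $g$ is standard Gaussian in $T_I^\perp$. Together with rotation invariance this shows that under the probability measure $\bE[M]$ the vector $u$ is uniform, $g$ has law $\mu$, and the two are independent.

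For $x\in\RR^d$ one has
\begin{equation}\label{eq:add}
V_\ell([K_n,x])=A\int\max\{h,\lan x,u\ran\}\,M(\dint u)\,,
\end{equation}
where $A=A(n,d,\ell)$ is deterministic. Indeed, by adding pyramids over the facets visible from $x$ one sees that the volume of $[K_n,x]$ equals the mixed volume $V([K_n,x],K_n,\ldots,K_n)$. Apply this to all $\ell$-dimensional projections and use Kubota's formula for mixed volumes.

\medskip

Our main object is the joint distribution $\MM$ of $\rho:=\lan u,u'\ran$, $g=G^\top u$ and $g'=G^\top u'$ under the finite measure $\bE[M\otimes M]$. For $|\rho|<1$ put $\theta:=\sqrt{1-\rho^2}$ and
$$
\mu_\rho(\dint g,\dint g'):=\theta^{\ell-1}\prod_{i=1}^n\frac{\varphi_\rho(g_i,g_i')}{\varphi(g_i)\varphi(g_i')}\;\mu(\dint g)\mu(\dint g')\,.
$$
For $g\in\Sigma_I$ and $g'\in\Sigma_J$ we write
$$
k:=|I\cap J|\,,\quad r:=\ell-k\,,\quad h':=h(g')\,,\quad a:=\Pi_Ig'/\theta\,,\quad a':=\Pi_Jg/\theta\,.
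$$

\begin{lemma}\label{lem:pair}
On $\{|\rho|<1\}$ one has $\MM=\omega(\rho)\,\theta^{1-\ell}\,D\,\mu_\rho\,\dint\rho$, where $D\geq0$ and
$$
D=\Big(1+O\Big(\frac1{d-k+1}\Big)\Big)\frac{(d-\ell+\|a\|^2)(d-\ell+\|a'\|^2)}{(d-k+1)^2}\,.
$$
The remaining part of $\MM$ vanishes if $\ell<d$. If $\ell=d$, it is carried by $\{\rho=1,g=g'\}$ and is at most $d^C\mu/\Theta$ there.
\end{lemma}
\begin{proof}
The set $\{u=\pm u'\}$ is charged only if $\ell=d$ and $I=J$. Since $p\geq1$, this forces $u=u'$, and the contribution is $\bE[\Delta^2]\,\mu/(2\Theta\,\bE[\Delta]^2)$. Now use \eqref{eq:chi}.

On $\{u\neq\pm u'\}$ the smooth Gaussian field $(\Pi_IG^\top u,\Pi_JG^\top u')$ is non-degenerate. Its zero set is a product of subspheres, on which its Jacobian is $\Delta_I\Delta_J$. We apply the weighted Kac--Rice formula \cite[Chapter 6]{AW}. Here it is just the coarea formula in the finitely many variables $(G,u,u')$, so all non-negative Borel weights are allowed. Normalizing by the corresponding one-point formula, we obtain the asserted form of $\MM$ with
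$$
D=\frac{\bE[\Delta_I^2\Delta_J^2\,|\,G^\top u=g,\,G^\top u'=g']}{((d-1)_{\ell-1})^2}\,.
$$
If $\ell=1$, then $D=1$. In general, let $\Xi$ be the standard Gaussian $(d-2)\times n$ matrix formed by the components of $G$ orthogonal to $u$ and $u'$. Then $\Delta_I^2$ is the determinant of the quadratic form $\Xi^\top\Xi+aa^\top$ on $T_I$, and similarly for $J$. For a standard Gaussian $m\times j$ matrix $\Xi_1$ with $m\geq j-1\geq0$, the Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
\bE[\det(\Xi_1^\top\Xi_1+aa^\top)]=(m)_{j-1}(m-j+1+\|a\|^2)\,.
\end{equation}
If $k=0$, the two determinants are independent and \eqref{eq:CB} proves the claim.

Let $k\geq1$. Both $a$ and $a'$ are orthogonal to $T_0:=T_I\cap T_J$, which has dimension $k-1$. So both determinants contain the determinant of $\Xi^\top\Xi$ on $T_0$ as a factor. Its second moment is $(d-2)_{k-1}(d)_{k-1}$, which settles the case $k=\ell$. If $k<\ell$, the remaining factors are independent of this one and have the form \eqref{eq:CB} with $m=d-k-1$ and $j=r$.

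The orthogonal complement of $T_0$ in $T_I$ is spanned by the zero-sum vectors supported on $I\setminus J$ and one further orthogonal direction, and likewise for $J$. The two remaining factors are thus dependent only through one column each, say $\zeta,\zeta'\in\RR^m$. By rotation invariance, their conditional expectations given $(\zeta,\zeta')$ are affine functions of $\|\zeta\|^2$ and $\|\zeta'\|^2$ with non-negative coefficients. Hence the mean of the product is the product of the means times a number $\iota\in[1,1+2/\max(m,1)]$. Altogether,
$$
D=\iota\,\frac{d(d-k)}{(d-1)(d-k+1)}\,\frac{(d-\ell+\|a\|^2)(d-\ell+\|a'\|^2)}{(d-k)^2}\,.\qedhere
$$
\end{proof}

We record the structure of $\mu_\rho$. Put $z:=(h'-\rho h)/\theta$ and $z':=(h-\rho h')/\theta$. Let $P_k$ be the probability that two independent uniform $\ell$-sets share exactly $k$ elements. Integrating out the non-maximal coordinates shows that under $\theta^{1-\ell}\mu_\rho$ the triple $(k,h,h')$ has density
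\begin{equation}\label{eq:khh}
Z_0^{-2}P_k\,\varphi_\rho(h,h')^k\big(\varphi(h)\varphi(h')\Phi(z)\Phi(z')\big)^{\ell-k}\,\Phi_\rho(h,h')^{n-2\ell+k}\,.
\end{equation}
Given this triple, $\|a\|$ and $\|a'\|$ are independent and
\begin{equation}\label{eq:a}
\|a\|^2=\sum_{i=1}^r(z-\zeta_i)^2-\frac1\ell\Big(\sum_{i=1}^r(z-\zeta_i)\Big)^2\,,
\end{equation}
where the $\zeta_i$ are independent standard normals conditioned to be at most $z$. The same holds for $a'$ and $z'$.

\subsection{The height of a face}

In this subsection $\ell/n\to0$, so that $b\to\infty$. To a height $h$ we attach
$$
\xi:=b(h-b)\,,\qquad w:=\varphi(h)/\varphi(b)\,,\qquad y:=-p\log\Phi(h)\,,
$$
and similarly $\xi',w',y'$ to $h'$. Inside expectations they are evaluated at $H$ and at an independent copy $H'$.

\begin{lemma}\label{lem:height}
Suppose that $\ell/n\to0$.
\begin{itemize}
\item[(i)] $w^\alpha e^{-y/(4\ell)}\leq Ce^{-c|\xi|}$ for $\frac14\leq\alpha\leq2$.
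\item[(ii)] $Z_0\geq C^{-\ell}\varphi(b)^\ell/b$, \ $\Theta\geq C^{-\ell}b^{\ell-1}$ \ and \ $\bE[w^{-3\ell/4}]+\bE[e^{3y/4}]\leq C^\ell$.
\item[(iii)] The variables $\xi$ are tight, $\bP(H\leq b)\geq c$ and $\bE[e^{-8\xi}]\leq C$. Moreover, $\bE[e^{-\xi/(1+t)}]=\gamma(t)+o(1)$ uniformly in $t\in[-\frac12,1]$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:b} we have $-\log w=\xi+\xi^2/(2b^2)$ and $y/\ell=-b\log\Phi(b+\xi/b)/\eta(b)$. These are convex functions of $\xi$ whose only parameter is $b$. As $b\to\infty$ they converge to $\xi$ and $e^{-\xi}$, locally uniformly and together with two derivatives. By convexity this implies (i). Since $Z_0=\varphi(b)^\ell b^{-1}\int w^\ell e^{-y}\dint\xi$, the bound for $Z_0$ follows as well. The other bounds in (ii) follow from it, using $\binom n\ell\geq(n/\ell)^\ell$, \eqref{eq:b} and (i).

The density of $\xi$ is proportional to $e^{-\ell\psi}$, where $\psi$ is convex, $\psi(0)=\psi'(0)=0$, and $\psi\to\xi+e^{-\xi}-1$ in the above sense. Thus $\psi\leq C\xi^2$ on $[-1,1]$, $\psi\geq c\min(\xi^2,|\xi|)$ everywhere, and $\psi\geq9|\xi|$ for $\xi\leq-C$. This gives the first three claims in (iii). For the last one we may assume that $\ell$ is constant or $\ell\to\infty$. In the first case $\ell e^{-\xi}$ converges to a Gamma variable with shape $\ell$. In the second case $\xi\to0$ and $\gamma\to1$.
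\end{proof}

Let $R_\rho(h,h')$ be the covariance of $(N-h)_+$ and $(N'-h')_+$, for a standard normal pair $(N,N')$ with correlation $\rho$, after removal of the Hermite components of degree one. Differentiating twice in $\rho$ gives
$$
R_\rho(h,h')=\int_0^\rho(\rho-t)\,\varphi_t(h,h')\,\dint t\,.
$$
In particular $R\geq0$, and $R\leq1$ since both functions are $1$-Lipschitz. For two independent faces its mean is
$$
R_*:=\bE[R_\vartheta(H,H')]=\int_{-1}^1\Omega(t)\,\bE[\varphi_t(H,H')]\,\dint t\,.
$$

\begin{lemma}\label{lem:Rstar}
If $\ell/n\to0$, then $R_*\sim\varphi(b)^2\Psi(b^2)$. Moreover, with $\delta:=\min(\frac12,d/b^2)$,
\begin{equation}\label{eq:lower}
CR_*\geq\int_0^1\Omega(t)\varphi_t(b,b)\,\dint t\geq\max\Big\{\frac{\varphi(b)^2}{4d},\ C^{-d}\varphi(b)\,\delta^{\frac{d+2}2}\Big\}\,.
\end{equation}
\end{lemma}
\begin{proof}
We have
$$
\varphi_t(b,b)=\varphi(b)^2\frac{e^{b^2t/(1+t)}}{\sqrt{1-t^2}}
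=\frac{\varphi(b)}{\sqrt{2\pi(1-t^2)}}\exp\Big(-\frac{b^2(1-t)}{2(1+t)}\Big)\,.
$$
The second inequality in \eqref{eq:lower} follows; for its last term use \eqref{eq:Omega} on $\delta/2\leq1-t\leq\delta$. Further,
\begin{equation}\label{eq:ratio}
\varphi_t(h,h')=\varphi_t(b,b)\exp\Big(-\frac{\xi+\xi'}{1+t}-\frac{\xi^2-2t\xi\xi'+\xi'^2}{2b^2(1-t^2)}\Big)\,.
\end{equation}
Choose $\lambda\to\infty$ with $\lambda^2=o(b^2\delta)$. By Lemma \ref{lem:height} (iii), $\bE[\varphi_t(H,H')]\sim\gamma(t)^2\varphi_t(b,b)$ uniformly for $-\frac12\leq t\leq1-\lambda^2/b^2$. For larger $t$ both sides are at most $C\varphi_t(b,b)$. By \eqref{eq:Omega} these $t$ contribute at most $\varphi(b)(C\lambda/b)^{d+2}$ to either integral, which is of smaller order than the right-hand side of \eqref{eq:lower}.

For $t<-\frac12$ and $h,h'\geq0$ we have $\sqrt{1-t^2}\,\varphi_t(h,h')\leq\varphi(h)\varphi(h')$. Also $\bP(H<0)\leq Ce^{-8b^2}$. So these $t$ contribute $o(\varphi(b)^2/d)$ by \eqref{eq:Omega}. This proves the asymptotic formula, and with it the first inequality in \eqref{eq:lower}.
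\end{proof}

\subsection{Pairs of faces for polynomially many points}

Put $L:=\log n$, and call a quantity \textit{negligible} if it is $O(n^{-j})$ for every fixed $j$.

\begin{lemma}\label{lem:poly}
Suppose that $n\leq\ell^{C_0}$ for some fixed $C_0$, and that $p\geq L^{20}$.
\begin{itemize}
\item[(i)] $\MM(|\rho|>L^{-3})$ is negligible. So is $\MM(g\in\mathcal A)$ whenever $\mu(\mathcal A)$ is.
\item[(ii)] $\int\dint\MM\sim(1-\tau)^{-1/2}$ and $\int\rho^2\,\dint\MM\sim(1-\tau)^{-3/2}/d$.
\item[(iii)] $\bE[U^2]\sim(1-\tau)^{-1/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $m:=\ell p/n\geq L^{20}/2$ and $s:=\rho/\theta$, and note that $b=O(\sqrt L)$.

\smallskip
\textit{Step 1: monotonicity.} The cones $\Sigma_J$ have dimension $p+1$. The substitution $g'=\theta v$ therefore turns $\mu_\rho$ into
\begin{equation}\label{eq:tilt}
e^{s\lan g,v\ran-s^2\|g\|^2/2}\,\mu(\dint v)\mu(\dint g)\,.
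\end{equation}
By Lemma \ref{lem:mono} the integral over $v$ is at most one. Thus the first marginal of $\mu_\rho$ is at most $\mu$, and by symmetry so is the second. The total mass $Z(s)$ of $\mu_\rho$ satisfies
\begin{equation}\label{eq:ode}
Z(0)=1\,,\qquad Z'(s)=-s\int\|\Pi_Jg\|^2\,\dint\mu_\rho=-s\theta^2\int\|a'\|^2\,\dint\mu_\rho\,.
\end{equation}
The part of \eqref{eq:tilt} with $J=I$ has mass tending to $1/\Theta$ as $s\to\infty$. Hence $1/\Theta\leq Z(s)$ for all $s\geq0$.

\smallskip
\textit{Step 2: concentration.} Let $|\rho|\leq L^{-3}$. We claim that, outside a $\mu_\rho$-negligible set and uniformly in $\rho$,
\begin{equation}\label{eq:conc}
r,\ \|a\|^2,\ \|a'\|^2\ =\ m\,(1+O(1/L))\,.
\end{equation}
By \eqref{eq:b} and Step 1 we may condition on $h,h'$ within distance $\ell^{-1/4}$ of $b$. Then $z,z'=b+O(L^{-2})$. By \eqref{eq:khh}, the law of $r$ is a hypergeometric law with mean $m$, tilted by $e^{xr}$ with $x=O(L^{-2})$. Under the hypergeometric law, $1\leq\bE[e^{t(r-m)}]\leq e^{mt^2}$ for $|t|\leq1$, by Hoeffding's comparison with the binomial law. Chernoff's bound gives $r=m(1+O(L^{-2}))$ under the tilted law, except with probability $2e^{-m/L^4}$.

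The variables $z-\zeta_i$ in \eqref{eq:a} have first two moments $z+\eta(z)$ and $1+z(z+\eta(z))$. By \eqref{eq:b}, $b+\eta(b)=bn/p$. By Bernstein's inequality, the averages of the $\zeta_i$ and of the $\zeta_i^2$ are within $L^{-2}$ of their means, except with negligible probability. Then
$$
\|a\|^2=m\Big(1+\frac{b^2n}p\Big)-\frac{m^2}\ell\Big(\frac{bn}p\Big)^2+O(m/L)=m+O(m/L)\,,
$$
and \eqref{eq:conc} follows.

\smallskip
\textit{Step 3: small $\rho$.} For $|\rho|\leq L^{-3}$ we have $\|a\|\leq2\|g'\|$ and $\|a'\|\leq2\|g\|$. By Step 1 each moment of $D$ and of $\|a'\|$ under $\mu_\rho$ is at most polynomial in $n$. By the Cauchy--Schwarz inequality, negligible sets thus contribute negligibly to their integrals. Inserting \eqref{eq:conc} into \eqref{eq:ode} and integrating gives
\begin{equation}\label{eq:Z}
Z(s)=e^{-(1+o(1))ms^2/2}+\text{negligible}\,.
\end{equation}
Moreover, \eqref{eq:conc} implies $D=1+o(1)$, since $d-k=d-\ell+r$. As $d-\ell+m=d(1-\tau)$, Lemma \ref{lem:pair} shows that the density of $\rho$ under $\MM$ equals
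\begin{equation}\label{eq:density}
(1+o(1))\sqrt{\frac d{2\pi}}\,e^{-(1+o(1))d(1-\tau)\rho^2/2}+\text{negligible}\,,
\end{equation}
uniformly for $|\rho|\leq L^{-3}$.

\smallskip
\textit{Step 4: large $\rho$.} As a function of $v$, the density of \eqref{eq:tilt} with respect to Hausdorff measure is a constant times $e^{-\|v-sg\|^2/2}$. Also $\|a\|=\|\Pi_I(v-sg)\|\leq\|v-sg\|$. Use $(d+t)e^{-t/2}\leq Cn\,e^{-t/(2+2/n)}$ for $t\geq0$, and rescale $v$ by $\sqrt{1+1/n}$. With $\tilde s:=s/\sqrt{1+1/n}$, relation \eqref{eq:ode} yields
$$
\int D\,\dint\mu_\rho\leq Cn\Big((d-\ell)Z(\tilde s)+(1+s^2)\frac{|Z'(\tilde s)|}{|\tilde s|}\Big)\,.
$$
This has to be integrated over $|\rho|>L^{-3}$ against
$$\omega(\rho)\theta^{1-\ell}\dint\rho=\omega(0)(1+s^2)^{-(d-\ell+1)/2}\,\dint s\,.$$
The first term occurs only if $d>\ell$, and then the weight is integrable. For the second use $\sqrt{1+s^2}/|s|\leq L^3$. Since $Z$ is monotone on each half-line, the result is at most $n^C(Z(s_0)+Z(-s_0))$ with $s_0=L^{-3}/2$. By Lemma \ref{lem:pair} and Step 1 the same bound holds for $\MM(|\rho|=1)$. It is negligible by \eqref{eq:Z}. Together with Steps 1 and 3 this proves (i), and (ii) follows from \eqref{eq:density}.

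\smallskip
\textit{Step 5: the second moment.} Put $\tilde h:=\frac1n\sum_i(h-g_i)$. Area measures have their centroid at the origin, so \eqref{eq:add} gives $U=\int\tilde h\,\dint M/\int\tilde h\,\dint\mu$. By \eqref{eq:b} and Bernstein's inequality, $\tilde h\sim\frac pn(b+\eta(b))=b\geq c/n$ outside a $\mu$-negligible set. The mass of $M$ is $V_{\ell-1}(K_n)$ divided by its mean, and $\tilde h\leq2\|G\|$. Hence $\int\tilde h^4\,\dint\MM\leq n^C$ by \eqref{eq:moments}. Now (iii) follows from (i), (ii) and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Asymptotic independence of two faces}

\begin{lemma}\label{lem:indep}
If $\tau\to0$, then $\int R_\rho(h,h')\,\dint\MM\leq(1+o(1))R_*$.
\end{lemma}
\begin{proof}
Note that $\ell/n\leq\sqrt\tau\to0$. Passing to a subsequence, either $n\leq\ell^{C_0}$ for some $C_0$, or $\ell=n^{o(1)}$.

In the first case, $R_\rho(h,h')\sim\rho^2\varphi(b)^2/2$ whenever $|\rho|\leq L^{-3}$ and $h,h'$ are within $\ell^{-1/4}$ of $b$. By Lemma \ref{lem:poly} the integral is asymptotic to $\varphi(b)^2/(2d)$. So is $R_*$, by Lemma \ref{lem:Rstar} and \eqref{eq:Psi}.

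From now on let $\ell=n^{o(1)}$, so that $b^2\sim2\log n$. We can then choose $\lambda$ with
$$
\log(\ell+1)=o(\lambda^2)\qquad\text{and}\qquad\lambda^2=o(\min(b^2,d))\,.
$$

\textit{Step 1: low faces.} If $h<b/2$, then all $p$ points outside the face lie below the level $b/2$. The definition of $M$, the Cauchy--Schwarz inequality and Lemma \ref{lem:height} (ii) give
$$
\MM(h<b/2)\leq\binom n\ell^2\frac{\bE[\Delta^4]^{1/2}}{\Theta^2\,\bE[\Delta]^2}\,\Phi(b/2)^{p/2}\leq n^{C\ell}e^{-\sqrt n}\,.
$$
This is $o(R_*)$ by \eqref{eq:lower}. We may thus restrict to $h,h'\geq b/2$.

\smallskip
\textit{Step 2: a density bound.} The factors $\Phi(z)^r$ and $\Phi(z')^r$ in \eqref{eq:khh} allow us to drop the conditioning of the $\zeta_i$ in \eqref{eq:a}. The mean of $D$ is then at most $1+O(1/d)$ for $k=0$, and at most $C(1+z^2)(1+z'^2)$ for $k\geq1$. It is zero for $k=d$. Furthermore,
$$
\varphi_\rho(h,h')=\frac{\sqrt{\varphi(h)\varphi(h')\varphi(z)\varphi(z')}}\theta\,,\qquad
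P_k\leq\binom\ell k\Big(\frac\ell n\Big)^k\leq\binom\ell k\Big(\frac{2\varphi(b)}b\Big)^k\,.
$$
With $\varepsilon:=e^{-(z^2+z'^2)/8}$, the density of $(\rho,h,h')$ under $\MM$ is therefore at most $\omega(\rho)$ times
\begin{equation}\label{eq:bound}
\frac{(\varphi(h)\varphi(h'))^\ell\,\Phi_\rho(h,h')^{n-2\ell}}{Z_0^2}
\bigg(1+\frac Cd+C\sum_{k=1}^{\min(\ell,d-1)}\binom\ell k\Big(\frac{2\varepsilon}{b\theta\sqrt{ww'}}\Big)^k\bigg)\,.
\end{equation}
We shall use that
$$
2(z^2+z'^2)=(h+h')^2\frac{1-\rho}{1+\rho}+(h-h')^2\frac{1+\rho}{1-\rho}\,.
$$

\textit{Step 3: distant normals, $b^2(1-\rho)>\lambda^2$.} Put $x:=b^2(1-\rho)/(1+\rho)\geq\lambda^2/2$ and $\varepsilon_0:=e^{-\lambda^2/40}$, so that $\ell\varepsilon_0\to0$. We have $\varepsilon\leq e^{-x/16}$ and $(b\theta)^{-1}\leq\sqrt x$, whence $2\varepsilon/(b\theta)\leq\varepsilon_0$. Since $\bar\Phi(t)e^{t^2/2}$ is decreasing,
$$
\Phi_\rho(h,h')-\Phi(h)\Phi(h')\leq\bP(N>h,N'>h')\leq\bar\Phi\Big(\frac{h+h'}{\sqrt{2+2\rho}}\Big)\leq\varepsilon_0\big(\bar\Phi(h)+\bar\Phi(h')\big)\,.
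$$
Also $\Phi(b/2)^\ell\to1$. So \eqref{eq:bound} is at most $(1+o(1))\Lambda$ times the density of $(H,H')$, where
$$
\Lambda:=e^{2\varepsilon_0(y+y')}\Big(1+C\sum_{k=1}^\ell(\ell\varepsilon_0)^k(ww')^{-k/2}\Big)\,.
$$
By Lemma \ref{lem:height} and Jensen's inequality,
$$
\|(ww')^{-k/2}\|_{L^{3/2}}\leq C^k\,,\qquad\|e^{2\varepsilon_0(y+y')}-1\|_{L^6}\to0\,,\qquad\|e^{\xi_-+\xi_-'}\|_{L^6}\leq C\,.
$$
H\"older's inequality gives $\bE[(\Lambda-1)e^{\xi_-+\xi'_-}]\to0$. For $h,h'\geq1$ and $t<0$ we have $\varphi_t(h,h')\leq\varphi_0(h,h')$. Together with \eqref{eq:ratio} this shows $\varphi_t(h,h')\leq\varphi_{|t|}(b,b)e^{\xi_-+\xi_-'}$ for all $t$. The present range therefore contributes at most
$$
(1+o(1))R_*+o(1)\int_0^1\Omega(t)\varphi_t(b,b)\,\dint t=(1+o(1))R_*\,.
$$

\textit{Step 4: close normals, $b^2(1-\rho)\leq\lambda^2$.} Here $\rho\geq\frac12$ and $b\theta\leq2\lambda$. From $\bE(N-h)_+^2\leq2\varphi(h)/h^3$ and $\Phi_\rho(h,h')\leq\sqrt{\Phi(h)\Phi(h')}$ we get
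$$
R_\rho(h,h')\leq C\varphi(b)b^{-3}\sqrt{ww'}\,,\qquad\Phi_\rho(h,h')^{n-2\ell}\leq e^{-(y+y')/4}\,.
$$
By Lemma \ref{lem:height} (i) and (ii), the integral of $R_\rho$ times \eqref{eq:bound} over $h,h'$ is at most
$$
C^d\frac{\varphi(b)}{b^3}\sum_{k=0}^{d-1}\iint e^{-c(|\xi|+|\xi'|)}\Big(\frac\varepsilon{b\theta}\Big)^k\dint\xi\,\dint\xi'
\leq C^d\frac{\varphi(b)}{b^3}\big(1+(b\theta)^{2-d}\big)\,.
$$
In the last step the terms with $k\geq1$ gained a factor $b\theta$, because $\varepsilon\leq e^{-(\xi-\xi')^2/(4b\theta)^2}$. Integrating against $\omega(\rho)\dint\rho\leq Cd\,\theta^{d-2}\dint\theta$ gives at most $\varphi(b)(C\lambda/b)^{d+2}$. If $\ell=d$, the part of $\MM$ at $\rho=1$ obeys the same bound, since $\Theta\geq C^{-d}b^{d-1}$. By \eqref{eq:lower} and the choice of $\lambda$ this is $o(R_*)$.
\end{proof}

\subsection{The effect of a single point}

The next lemma is a form of the Efron--Stein inequality in which translation invariance removes the terms of degree one.

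\begin{lemma}\label{lem:ES}
Let $W$ be a square integrable symmetric function of independent standard Gaussian vectors $X_0,\ldots,X_n$, invariant under their simultaneous translation. Let $W_{\geq2}$ be the sum of its Hermite components of degree at least two in $X_0$. Put
$$v_1:=(n+1)\bV[\bE[W|X_0]]\,,\qquad v_2:=(n+1)\bE[W_{\geq2}^2]\,.$$
Then $v_1\leq\bV[W]\leq(1+\frac1n)v_1+3(v_2-v_1)$.
\end{lemma}
\begin{proof}
For indices in $\{0,\ldots,n\}$ let $\mathsf c(i_1,\ldots,i_j):=\bE[\nabla_{i_1}\otimes\cdots\otimes\nabla_{i_j}W]$, with derivatives taken in the sense of distributions. The Hermite expansion gives
$$\bV[W]=\sum_{j\geq1}\frac1{j!}\sum_{i_1,\ldots,i_j}\|\mathsf c(i_1,\ldots,i_j)\|^2\,.$$
By translation invariance, the sum of $\mathsf c$ over its last index vanishes. In particular $\mathsf c(i)=0$, by symmetry. The constant tuples contribute $v_1$. In $v_2$ each tuple is counted once for every value that is repeated in it. So the non-constant tuples with a repetition contribute at most $v_2-v_1$.

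It remains to treat tuples of $j$ distinct indices, $2\leq j\leq n+1$. By symmetry,
$$(n+2-j)\,\mathsf c(0,\ldots,j-1)=-\sum_{i=0}^{j-2}\mathsf c(0,\ldots,j-2,i)\,.$$
There are $(n+1)_j$ such tuples, and $\binom j2(n+1)_{j-1}$ tuples of length $j$ with exactly $j-1$ values. Hence the former contribute at most $\frac{2(j-1)}{j(n+2-j)}$ times as much as the latter. For $j=2$ this factor is $1/n$ and the latter tuples are constant. For $j\geq3$ it is at most $2$ and they are non-constant.
\end{proof}

Put $f(r):=\bE(r\vartheta-H)_+$ for $r\geq0$, with $\vartheta$ and $H$ independent. The variable $f(\|X_0\|)$ is the average of $(\lan X_0,u\ran-H)_+$ over $H$ and a uniform unit vector $u$. It has no component of degree one, so $\bV[f(\|X_0\|)]=R_*$.

\begin{lemma}\label{lem:Lyap}
If $\ell/n\to0$ and $b^2\geq c_0\sqrt d$ for some fixed $c_0>0$, then $\bE[f(\|X_0\|)^4]=o(nR_*^2)$.
\end{lemma}
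\begin{proof}
We omit the argument $\|X_0\|$. Since $\bE(N-h)_+\leq\varphi(h)+e^{-bh}$, Lemma \ref{lem:height} (iii) gives $\bE[f]\leq C\varphi(b)$. Hence $\bE[f^2]\leq CdR_*$ by \eqref{eq:lower}. The non-decreasing function $f_1(r):=\bE[(r\vartheta-H)_+\,|\,H\leq b]$ satisfies $cf_1\leq f\leq f_1$.

For $0\leq h<r$ the substitution $t^2=h^2+(r^2-h^2)v$ gives
$$
\bE(r\vartheta-h)_+=\omega(0)\,r^{2-d}(r^2-h^2)^{\frac{d+1}2}\int_0^1\frac{v(1-v)^{(d-3)/2}}{2t(t+h)}\,\dint v\,,
$$
and the last integral decreases in $r$. For $h<0$, the ratio $\bE(r\vartheta-h)_+/r$ decreases in $r$. Consequently,
\begin{equation}\label{eq:slope}
\frac{rf_1'(r)}{f_1(r)}\leq\frac{(d+1)b^2}{r^2-b^2}+3\qquad\text{for }r>b\,.
\end{equation}
Define $x>1$ by $x(x-1)/(x+3)=b^2/(d+1)$, and put $r_*^2:=(d+1)x$. Then $b^2/(r_*^2-b^2)=(x-1)/4$, and \eqref{eq:slope} yields
$$f_1(r_*e^v)^4\leq f_1(r_*)^4e^{(r_*^2-d+11)v}\,,\qquad v\geq0\,.$$
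Let $q$ be the density of $\log\|X_0\|$ at $\log r_*$. At $\log r_*+v$ this density equals $q\exp(dv-r_*^2(e^{2v}-1)/2)$. Therefore
$$
\bE[f_1^4\,{\bf 1}_{\{\|X_0\|>r_*\}}]\leq q\,f_1(r_*)^4\,,\qquad\bE[f_1^2]\geq cq\,r_*^{-2}f_1(r_*)^2\,.
$$
On $\{\|X_0\|\leq r_*\}$ we use $f_1^4\leq f_1(r_*)^2f_1^2$. Altogether,
$$\bE[f^4]\leq Cr_*^4q^{-1}\bE[f_1^2]^2\leq Cd^4x^2q^{-1}R_*^2\,.$$
By \eqref{eq:b} we have $n\geq e^{b^2/2}$, and Stirling's formula gives
$$
nq\geq c\,x^{-1/2}\exp\Big(\frac{d+1}2\Big(\log x-\frac{3(x-1)}{x+3}\Big)\Big)\,.
$$
The inner bracket vanishes at $x=1$ and has derivative $(x-3)^2/(x(x+3)^2)$. It is thus at least $c\log x$. Hence $\bE[f^4]/(nR_*^2)\leq Cd^4x^{3-cd}$. This tends to zero, because $x-1\geq b^2/(d+1)\geq c_0/(2\sqrt d)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It suffices to argue along subsequences, so we may assume that $\tau\to\tau_0\in[0,1]$.

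\subsection{The case $\tau_0=0$}

For convenience let the polytope be $[X_0,\ldots,X_n]$ with $n\geq d$. Let $W$ be its $\ell$th intrinsic volume divided by the mean. By \eqref{eq:add},
$$
W=\frac1{\bar h}\int\big(h+(\lan X_0,u\ran-h)_+\big)\,M(\dint u)\,,\qquad\bar h:=\bE[\max(H,N)]\sim b\,.
$$
The quantities in Lemma \ref{lem:ES} are therefore
$$v_1=\frac{n+1}{\bar h^2}R_*\,,\qquad v_2=\frac{n+1}{\bar h^2}\int R_\rho(h,h')\,\dint\MM\,.$$
Lemmas \ref{lem:indep} and \ref{lem:ES} give $\bV[W]\sim v_1$. By \eqref{eq:b} we have $n\varphi(b)\sim\ell b$, and hence $b^2-\beta\to0$. Lemma \ref{lem:Rstar} now shows that
$$
\bV[W]\sim v_1\sim\frac{\ell^2}n\Psi(\beta)\sim\sigma^2\,.
$$
Passing to a further subsequence, either $b^2\geq c_0\sqrt d$ for some $c_0>0$, or $b^2=o(\sqrt d)$.

In the first case we use that $v_1$ is the variance of the orthogonal projection
$$\frac1{\bar h}\sum_{i=0}^n\big(f(\|X_i\|)-\bE[f(\|X_i\|)]\big)$$
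of $W-1$ onto sums of functions of a single point. So $W-1$ differs from this sum by $o(\sigma)$ in $L^2$. By Lemma \ref{lem:Lyap} the sum satisfies Lyapunov's condition.

In the second case $\bV[W]\sim\tau/2$ by \eqref{eq:Psi}. Since $W$ is homogeneous of degree $\ell$ and has mean one, its covariance with $\sum_i\|X_i\|^2$ equals $\ell$. The projection of $W-1$ onto this centred chi-square variable thus has variance $\ell^2/(2d(n+1))\sim\bV[W]$, and it is asymptotically normal.

In both cases $(W-1)/\sigma\to\mathcal N(0,1)$, which proves the first part of (b). Finally, $\Psi(\beta)\leq Ce^{\beta/2}/d$ gives $\sigma^2\leq C\ell/(d\sqrt\beta)\to0$. So (a) follows by expanding the logarithm.

\subsection{Comparison with a random ellipsoid}

Now let $\tau_0>0$. Then $\ell\geq\tau n$, so $\beta$ is bounded, and \eqref{eq:Psi} gives
\begin{equation}\label{eq:sigma2}
\sigma^2=\frac12\log\frac1{1-\tau}+o(1)\,,\qquad\text{where}\quad\frac pn\leq1-\tau\leq\frac{2p}n\,.
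\end{equation}
Put $B:=\bE_Q[B_*]$. This is the normalized $\ell$th intrinsic volume of the image of the unit ball under $G_0$. By \eqref{eq:factor}, $U/B$ is a weighted average of values of $Y$. Multiplying $G_0$ from the right by an independent Haar matrix leaves the weights unchanged and makes each row space uniform. By Jensen's inequality,
\begin{equation}\label{eq:convex}
\bE[\psi(U/B)]\leq\bE[\psi(Y)]\qquad\text{for convex }\psi:(0,\infty)\to[0,\infty)\,.
\end{equation}

Suppose that $p\geq L^{20}$. Apply Lemma \ref{lem:poly} (iii) with $d$ replaced by $\ell$. In view of \eqref{eq:factor} it says that $\bE[B_*^2]\,\bE[Y^2]\sim\sqrt{n/p}$. But \eqref{eq:chi} and \eqref{eq:Bartlett} give $\bE[B_*^2]\sim\sqrt{n/p}$ as well. Hence
\begin{equation}\label{eq:UB}
\bV[Y]\to0\qquad\text{and}\qquad U/B\to1\text{ in probability.}
\end{equation}
If $p<L^{20}$, then $\sigma^2\sim L/2$. By \eqref{eq:convex} and Lemma \ref{lem:Y} we have $\bE[U/B]\leq1$ and $\bE[(U/B)^{-1/2}]\leq L^C$. In either case $\sigma^{-1}\log(U/B)\to0$ in probability. It remains to prove (a) with $B$ in place of $U$.

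By \eqref{eq:chi} and \eqref{eq:Bartlett}, the variable $\log B_*$ has mean $-\frac14\log\frac np+O(1/p)$ and variance $\frac12\log\frac np+O(1/p)$. By Lyapunov's theorem it is asymptotically normal. We transfer this to $\log B$.

\subsection{The case $0<\tau_0<1$}

We may assume that $d/n$ and $\ell/n$ converge. The latter limit lies in $(0,1)$, because $\tau\leq\ell/n\leq\sqrt\tau$. Thus $\log B_*$ has a normal limit, and $\bE[B_*^4]$ and $\bE[B_*^{-1/2}]$ are bounded. By Jensen's inequality the same moments of $B$ are bounded, so $\log B$ is tight. By \eqref{eq:factor} and \eqref{eq:UB} we have $\bE[(U-B)^2]\leq\bE[B_*^2]\bV[Y]\to0$. Lemma \ref{lem:poly} (iii) therefore gives
\begin{equation}\label{eq:B2}
\bE[B]=1\,,\qquad\bE[B^2]\to(1-\tau_0)^{-1/2}\,.
\end{equation}

Let $\mathsf W$ be the diagonal matrix of ordered eigenvalues of $G_0G_0^\top/n$. By invariance of $Q$ we may write $\log B_*=\frac12\log\det(Q\mathsf WQ^\top)+\text{const}$. Define $B_*'$ and $B'$ in the same way from an independent copy $\mathsf W'$ and the \textit{same} $Q$. The gradient of $\log B_*$ in $Q$ is $(Q\mathsf WQ^\top)^{-1}Q\mathsf W$. So the Hilbert--Schmidt norm of the gradient of $\log(B_*/B_*')$ is at most
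$$
\|(Q\mathsf WQ^\top)^{-1}\|\,\big(1+\|(Q\mathsf W'Q^\top)^{-1}\|\,\|\mathsf W'\|\big)\,\|\mathsf W-\mathsf W'\|_{\rm HS}\,.
$$
Since $\ell/n$ stays away from one, the standard tail bounds for extreme singular values of Gaussian matrices show that the three operator norms have bounded moments of every fixed order. Together with the Marchenko--Pastur theorem this also gives $\bE\|\mathsf W-\mathsf W'\|_{\rm HS}^4=o(d^2)$.

The Poincar\'e inequality on $SO(d)$ has constant $C/d$, see \cite{Mec}. With $\Upsilon:=\bE_Q[\log(B_*/B_*')]$ it yields
$$\log(B_*/B_*')-\Upsilon\to0\qquad\text{in }L^2\,.$$
In particular, $\Upsilon$ is tight. On each event $\{|\Upsilon|\leq t\}$ the difference $B_*-e^\Upsilon B_*'$ is bounded in $L^2$ and tends to zero in probability, hence in $L^1$. Averaging over $Q$ shows that $B-e^\Upsilon B'\to0$ in probability. We conclude that
$$
\log B_*=\log B+\log(B_*'/B')+o(1)\qquad\text{in probability.}
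$$
The two terms on the right are tight and independent, and the left-hand side has a normal limit. By Cram\'er's theorem, independent summands of a normal variable are normal. So every subsequential limit of $\log B$ is normal. By \eqref{eq:B2} and the bound on $\bE[B^4]$, its variance is $\frac12\log\frac1{1-\tau_0}$ and its mean is minus one half of this. In view of \eqref{eq:sigma2}, this is (a).

\subsection{The case $\tau_0=1$}

Here $\sigma^2=\frac12\log\frac np+O(1)\to\infty$. So it suffices to show that $\bE|\log(B_*/B)|\leq C$.

Append $p$ independent standard Gaussian columns to $G_0$. Call the result $G_1$, and put $F:=\det(G_1G_1^\top)^{1/2}$. Up to a deterministic factor,
$$
\Big(\frac{B_*}F\Big)^2=\frac{\det(QG_0G_0^\top Q^\top)}{\det(QG_1G_1^\top Q^\top)}\cdot\frac{\det(QG_1G_1^\top Q^\top)}{\det(G_1G_1^\top)}\,.
$$
By the decompositions of Wilks and Bartlett \cite[Chapters 7 and 8]{And}, the two quotients are independent. The first is a product of independent ${\rm Beta}(\frac j2,\frac p2)$ variables with $p\leq j\leq n-1$. The second is a product of $d-\ell<p$ independent variables $\chi_j^{-2}$ with $j>p$.

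For a positive random variable $X$ let $\mathcal J(X):=\log\bE[X]-\bE[\log X]\geq0$. This quantity is additive over independent factors. For the square root of a ${\rm Beta}(\frac j2,\frac p2)$ variable it therefore equals $\mathcal J(\chi_j)-\mathcal J(\chi_{j+p})$. Telescoping and \eqref{eq:chi} give
$$
\mathcal J(B_*/F)\leq\sum_{j=p}^{2p-1}\mathcal J(\chi_j)+p\sup_{j>p}\mathcal J(1/\chi_j)\leq C\,.
$$
As $F$ does not depend on $Q$,
$$
\bE[\log(B/F)]\leq\log\bE[B/F]=\log\bE[B_*/F]\leq\bE[\log(B_*/F)]+C\,.
$$
Thus $\bE[\log(B_*/B)]\geq-C$. Together with $\bE[B_*/B]=1$ this gives the required bound, and (a) is proved in all cases.

\medskip

For the last assertion of (b), take a subsequence with $\tau_0>0$. Along it $\sigma$ stays away from zero. By (a), the quartiles $q_1<q_2<q_3$ of $V_\ell(K_n)$ then satisfy $\liminf(q_3-q_2)/(q_2-q_1)>1$. A normal limit under an affine normalization would force this ratio to tend to one. Theorem \ref{thm:main} is proved. \hfill$\Box$

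\subsection{Proof of the corollaries}

Fix $d$ and $\ell$ and let $n\to\infty$. Then $\beta\sim2\log n$ and $e^{\beta/2}=n/(\ell\sqrt{2\pi\beta})$. As $t\to1$ we have
$$\Omega(t)\sim\frac{\omega(0)}{d^2-1}\big(2(1-t)\big)^{\frac{d+1}2}\,.$$
Laplace's method at $t=1$ in \eqref{eq:sigma} gives
$$
\lim_{n\to\infty}(\log n)^{\frac{d+3}2}\sigma^2=\frac{2^d\,\omega(0)\,\Gamma(1+\frac d2)}{\sqrt\pi\,(d^2-1)}\Big(\frac{\Gamma(\ell+\frac12)}{\Gamma(\ell)}\Big)^2\,.
$$
For each $d$ choose $n\geq d^2$ so large that this relation and \eqref{eq:fixed} hold with relative error at most $1/d$ for all $\ell$. Corollary \ref{cor:const} then follows from Theorem \ref{thm:main} (b) and $\omega(0)\sim\sqrt{d/(2\pi)}$.

For Corollary \ref{cor:vol} it suffices to consider sequences along which $d\to\infty$ or $d$ is constant. The first case is Theorem \ref{thm:main} (a). In the second, the standardized volume converges to $\mathcal N(0,1)$ by \cite{BV}. Its relative variance tends to zero by \eqref{eq:fixed}, so its logarithm is asymptotically normal as well. \hfill$\Box$

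\end{document}
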